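\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\begin{document}
\thispagestyle{empty}
\begin{center}
{\Large Early universe dynamos from oscillating torsion:\\ a four-thirds law that survives chirality flipping}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
Garcia de Andrade proposed that the torsion of a neutrino sea can amplify primordial magnetic fields. Later work on chiral plasmas indicates that an axial potential of amplitude $S$ gives at best a growth rate of order $S^2$ and a field of order $S$, and that rapid chirality flipping suppresses both. We show that torsion waves do better. Their absorption drives a flow, and this flow can be a dynamo. In incompressible chiral magnetohydrodynamics with prescribed weak torsion, we prove that the largest growth rate of a periodic state with bounded Reynolds number is of order $(\chi^2q^2S^4/\rho^2\nu)^{1/3}$. Here $q$ is the torsion wavenumber, $\chi$ the axial susceptibility, $\rho$ the enthalpy density and $\nu$ the viscosity. For magnetic Prandtl number at least one, the upper and lower bounds agree up to constants independent of the flipping rate and the conductivity. We also construct solutions of the nonlinear equations in which an arbitrarily weak seed grows to order $S^{2/3}$. Finally we bound the energy that torsion can supply. At the minimal Einstein--Cartan coupling, this bound gives an estimated present field of at most $10^{-36}\,$G from neutrino torsion at nucleosynthesis.
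\end{abstract}

\newpage
\section{Introduction}

De Sabbata and Gasperini \cite{dSG} connected torsion with neutrino oscillations, and Garcia de Andrade \cite{GdA} used this connection to estimate seeds for the galactic dynamo. He added a torsion vector to the derivatives in Maxwell's equations and obtained $B\sim T_0tB_{\rm seed}$. Gao, Li and Garcia de Andrade \cite{Gao} extended the prescription to chiral plasmas. It gives a rate formally linear in torsion, but it alters the homogeneous Maxwell equations and requires the trace part of torsion. Minimally coupled neutrinos produce only the axial part \cite{HD,Shapiro}. Here we keep Maxwell's equations unchanged and let axial torsion act on the electrons.

The known route from an axial potential to a magnetic field is the chiral plasma instability \cite{JS}, which Dvornikov and Semikoz \cite{DS} considered for neutrino backgrounds. Kaplan, Reddy and Sen \cite{KRS} showed that a static potential does not drive it in equilibrium. Gurgenidze et al.\ \cite{Gur} keep it active with a source of net chirality. Skoutnev and Beloborodov \cite{SB} found that a finite supply of chirality is used inefficiently. For a potential of amplitude $S_*$, and in the notation of Section 2, the instability at best reaches a rate and a field of order
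\begin{equation}
\gamma_0=\tfrac14\eta C^2S_*^2,\qquad B_0=\sqrt{\chi}\,S_* ,
\label{old}
\end{equation}
and it is suppressed when the flipping rate $\Gamma$ exceeds $\gamma_0$.

In this paper we show that torsion waves with zero time average reach, up to constant factors,
\begin{equation}
\gamma_*=\Big(\frac{\chi^2q^2S_*^4}{\rho^2\nu}\Big)^{1/3},\qquad
B_*=\sqrt\rho\,\Big(\frac{\chi q\nu S_*^2}{\rho}\Big)^{1/3},
\label{new}
\end{equation}
for every $\Gamma>0$ and all sufficiently small $S_*$. The ratios $\gamma_*/\gamma_0\propto S_*^{-2/3}$ and $B_*/B_0\propto S_*^{-1/3}$ diverge for weak torsion. We also show that the rate $\gamma_*$ cannot be improved at bounded Reynolds number.

The mechanism is an axial analogue of acoustic streaming \cite{Eckart}, and several of its ingredients have precedents. Shukla et al.\ \cite{Shukla} obtained magnetic fields from the neutrino ponderomotive force. Dolgov and Grasso \cite{DG} considered flows and dynamos driven by an inhomogeneous lepton asymmetry. Herreman and Lesaffre \cite{HL} studied dynamos due to the Stokes drift of waves, and Schober et al.\ \cite{SRB} studied the chiral instability with an inhomogeneous chemical potential. The flows we use come from Roberts \cite{Roberts} and from the recent fast dynamo theorem of Coti Zelati, Sorella and Villringer \cite{CSV}. Our contribution is to drive such flows with a single torsion frequency, to establish the scales (\ref{new}) with all the couplings of the model retained, and to prove the matching upper bound on the rate.

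Section 2 gives the equations. Section 3 shows that homogeneous torsion sustains no dynamo. Section 4 constructs the wave dynamo and Section 5 proves the upper bound. Section 6 treats neutrino torsion at nucleosynthesis and before recombination, and Section 7 contains the conclusions.

\section{Chiral dynamo equations with axial torsion}

We use Heaviside--Lorentz units with $\hbar=c=k_B=1$. We keep the time component $S(x,t)$ of axial torsion and treat it as a prescribed field. It is normalised so that its interaction energy with the electron axial density $n_5$ is $-Sn_5$. Write $n_5=\chi\xi$, where $\chi=T^2/3$ for relativistic electrons at temperature $T$.

The interaction has two effects. First, the axial chemical potential becomes
\begin{equation}
\mu=\xi-S .
\end{equation}
This is the quantity that vanishes in equilibrium. It drives flipping, diffusion and the chiral magnetic current $C\mu B$, where $C=2\alpha/\pi$ (compare \cite{KRS}). Second, the plasma feels the force density $n_5\nabla S$. With these changes, the equations of incompressible chiral magnetohydrodynamics \cite{Rog,SB} read
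\begin{align}
\partial_t\xi+u\cdot\nabla\xi&=-(\Gamma-D\Delta)\mu+\frac C\chi\,E'\cdot B,\label{xi}\\
\rho(\partial_tu+u\cdot\nabla u)&=-\nabla p+\rho\nu\Delta u+J\times B+\chi\xi\nabla S,\label{u}\\
\partial_tB&=\nabla\times(u\times B-E'),\label{B}
\end{align}
with
\[
J=\nabla\times B,\qquad E'=\eta(J-C\mu B),\qquad \nabla\cdot u=\nabla\cdot B=0 .
\]
Here $\rho$ is the enthalpy density, and $D$, $\nu$, $\eta$ are the axial, kinematic and magnetic diffusivities. All coefficients are positive constants. The model describes subsonic motion with $|S|,|\mu|\ll T$, over times in which expansion can be neglected. The results of Sections 2--5 are statements about this model.

Let $\av{\cdot}$ be the average over a periodic box, and define the free energy density
\[
\mathcal F=\tfrac12\av{\rho u^2+B^2+\chi\mu^2}.
\]
Multiply (\ref{xi}), (\ref{u}) and (\ref{B}) by $\chi\mu$, $u$ and $B$, and average. The anomaly terms cancel because $J\cdot E'=E'^2/\eta+C\mu E'\cdot B$. The work of the torsion force cancels because $\av{\mu\,u\cdot\nabla\xi}=\av{\xi\,u\cdot\nabla S}$. There remains
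\begin{equation}
\frac{d\mathcal F}{dt}=-\chi\av{\mu\,\partial_tS}
-\av{\chi\Gamma\mu^2+\chi D|\nabla\mu|^2+\rho\nu|\nabla u|^2+E'^2/\eta}.
\label{energy}
\end{equation}
Thus torsion supplies free energy only when it varies in time.

\section{Absence of dynamo action for homogeneous torsion}

Let $S=S(t)$ with $|S|\le S_*$, as in a Friedmann universe. Take a plasma at rest with uniform $\xi$ and $|\xi(0)|\le S_*$, and linearise in $B$. Then $\dot\xi=-\Gamma\mu=-\Gamma(\xi-S)$, so $I(t)=\int_0^t\mu\,dt'$ obeys
\[
|I(t)|=\frac{|\xi(t)-\xi(0)|}{\Gamma}\le\frac{2S_*}{\Gamma}(1-e^{-\Gamma t}).
\]
By (\ref{B}), a helical mode of wavenumber $k$ is multiplied by $\exp[\eta(\pm CkI-k^2t)]$. Maximising over $k$ and using $(1-e^{-x})^2\le x$, we get
\begin{equation}
\ln\frac{B_{\rm rms}(t)}{B_{\rm rms}(0)}\le\frac{\eta C^2I^2}{4t}\le\frac{4\gamma_0}{\Gamma}.
\end{equation}
However the torsion oscillates, and for however long, the gain stays close to one when $\Gamma\gg\gamma_0$. This is the form taken here by the flipping obstruction of \cite{SB}.

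\section{Dynamos from torsion waves}

For a spatially periodic field $g=\sum_\ell\hat g(\ell,t)e^{i\ell\cdot x}$, put
\[
\|g\|=\sum_\ell\sup_t|\hat g(\ell,t)| .
\]
This norm dominates $\sup|g|$ and satisfies $\|gh\|\le\|g\|\|h\|$.

A \emph{streaming state} is a smooth solution $(S,\xi,u)$ of (\ref{xi})--(\ref{u}) with $B=0$ that is periodic in time and has some period $2\pi/k$ in each coordinate. With $u'=u-\av u$, its Reynolds number is ${\rm Re}=\|u'\|/\nu k$. Its \emph{growth rate} is the supremum of $\limsup_{t\to\infty}t^{-1}\ln B_{\rm rms}(t)$ over solutions of (\ref{B}), with $u$ and $\mu$ those of the state, whose spatial period is a multiple of $2\pi/k$. Let $\gamma_{\max}$ be the supremum of this rate over all streaming states, of any periods, with
\begin{equation}
\|S\|\le S_*,\qquad\|\nabla S\|\le qS_*,\qquad{\rm Re}\le R .
\label{class}
\end{equation}

\medskip\noindent{\bf Theorem.} {\it Fix $q>0$, $R\ge1$ and the plasma coefficients, with $\eta\le\nu$. For all sufficiently small $S_*>0$,
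\begin{equation}
c_1\gamma_*\le\gamma_{\max}\le c_2\gamma_* ,
\label{law}
\end{equation}
where $c_1>0$ is an absolute constant and $c_2$ depends only on $R$. The lower bound is achieved by a torsion wave of the single frequency $\omega=\Gamma+Dq^2$. For this wave the full system (\ref{xi})--(\ref{B}) has a solution on $t\le0$ with
\begin{equation}
B_{\rm rms}(t)\le c_3B_*e^{c_1\gamma_*t},\qquad B_{\rm rms}(0)\ge c_4B_* ,
\label{nonlin}
\end{equation}
where $c_3,c_4>0$ depend only on $\eta/\nu$.}
\medskip

How small $S_*$ must be depends on all the fixed parameters. The wave is subsonic when $\Gamma\ll q\ll1/D$. The rest of this section proves the lower bound and (\ref{nonlin}).

\paragraph{The target flow.}
Put $\kappa=\eta/\nu\in(0,1]$. We need absolute constants $\Lambda_0,A_0>0$ and, for each $\kappa$, an integer $M$ and a smooth, steady, solenoidal, $2\pi$-periodic field $V(X)$ with two properties.
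\begin{itemize}
\item[(i)] $\|V\|\le1/8$, and $G=V\cdot\nabla V-\Delta V$ satisfies $\|G\|\le A_0$.
\item[(ii)] The operator $L_Bb=\kappa\Delta b+\nabla\times(V\times b)$ on solenoidal $2\pi M$-periodic fields has an eigenvalue $\Lambda$ with $\Re\Lambda\ge\Lambda_0$.
\end{itemize}
The mean of $V$ need not vanish.

For small $\kappa$ we use the theorem of \cite{CSV}: there is a smooth, time-independent, solenoidal field on the three-torus that is a fast dynamo. This means that one and the same $V$ satisfies (ii), with $M=1$, for all $0<\kappa\le\kappa_0$ and some $\kappa_0,\Lambda_0>0$. Multiplying $V$, $\kappa_0$ and $\Lambda_0$ by a common small constant gives (i).

For $\kappa_0<\kappa\le1$ we use the Roberts flow \cite{Roberts},
\[
U=(\sin X_2,\ \sin X_1,\ \cos X_1-\cos X_2),
\]
and recall the calculation. Set $r^2=2/M$ and consider $r^4\zeta b=\Delta b+r\nabla\times(U\times b)$ with $|\zeta|\le1$. Write $b=e^{iX_3/M}(\bar b+b'(X_1,X_2))$, with $\bar b$ constant and $\av{b'}=0$. For small $r$, a Neumann series gives $b'=r(\bar b\cdot\nabla)U+O(r^2)\bar b$, analytically in $\zeta$. Since $\av{U\times(\bar b\cdot\nabla)U}=-(\bar b_1,\bar b_2,0)$, the averaged equation is
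\[
(\zeta+\tfrac14)\bar b=-\tfrac i2\,e_3\times\bar b+O(r)\bar b .
\]
By Rouch\'e's theorem its determinant has a zero $\zeta=\frac14+O(r)$. The eigenfunction is solenoidal because $(r^4\zeta-\Delta)\nabla\cdot b=0$. Fix $M$ large and take $V=\kappa rU$. Then (i) holds and $\Re\Lambda\ge\kappa_0r^4/8$, which gives (ii) after decreasing $\Lambda_0$.

The Roberts flow alone would prove the theorem with $c_1$ proportional to $\eta/\nu$. The result of \cite{CSV} is needed only to remove this factor.

\paragraph{Scaling and choice of the wave.}
For a large integer $N$ put
\[
k=\frac qN,\qquad \epsilon^2=\frac{4\rho\nu^2k^3}{\chi q},\qquad X=kx,\qquad\tau=\nu k^2t,
\]
\[
u=\nu k\,v,\qquad B=\sqrt\rho\,\nu k\,b,\qquad S=\epsilon s,\qquad\xi=\epsilon h .
\]
For the rest of this section $\nabla$ refers to $X$. Constants in $O(\cdot)$ may depend on the fixed parameters but not on $N$.

Let $\PP$ be the projector onto solenoidal fields, acting as the identity on constants. Let $\RR$ be the retarded inverse of $\partial_t+\Gamma-D\Delta_x$. Equations (\ref{xi})--(\ref{B}) become
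\begin{align}
&\partial_\tau v-\Delta v+\PP\nabla\cdot(v\otimes v-b\otimes b)=\frac4N\PP(h\nabla s),\label{sv}\\
&\partial_\tau b-\kappa\Delta b=\nabla\times\big[v\times b+a(h-s)b\big],\label{sb}\\
&h=h_0-\nu k\,\RR\nabla_x\cdot(vh)+\RR\big[a_1\,b\cdot\nabla\times b-a_2(h-s)|b|^2\big],\label{sh}
\end{align}
where $h_0=\RR(\Gamma-D\Delta_x)s$ and
\[
a=\frac{\eta C\epsilon}{\nu k}=O(N^{-1/2}),\quad
a_1=\frac{\eta Cq\epsilon}4=O(N^{-3/2}),\quad
a_2=\frac{\eta C^2\rho\nu^2k^2}{\chi}=O(N^{-2}).
\]
Mode by mode, $\RR$ has norm at most $1/\Gamma$, and $\RR\nabla_x\cdot$ has norm at most $1/(2\sqrt{\Gamma D})$. With $K$ the wavevector conjugate to $X$, we use the norms
\[
\|g\|_j=\sum_K(1+|K|)^j\sup_\tau|\hat g(K,\tau)| ,
\]
so that $\|\cdot\|_0=\|\cdot\|$.

The torsion wave is
\begin{equation}
\begin{gathered}
s=P\cos\omega t+Q\sin\omega t,\\
P=\sum_{j=1}^3\cos NX_j,\qquad Q=\sum_{j=1}^3\big(G_j(X)+d_j\big)\sin NX_j .
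\end{gathered}
\label{wave}
\end{equation}
The constant vector $d$, with $|d|\le1$, will be chosen to cancel the net force on the plasma.

For large $N$, both $\|s\|$ and $\|\nabla s\|/N$ are at most $A_1=3A_0+7$. Given $S_*$, take the least $N$ with $A_1\epsilon\le S_*$. The first two conditions in (\ref{class}) then hold. As $S_*\to0$ we have $N\to\infty$ and $\epsilon/S_*\to1/A_1$. Hence
\begin{equation}
\nu k^2=\frac{(\epsilon/S_*)^{4/3}}{16^{1/3}}\,\gamma_*,\qquad
\sqrt\rho\,\nu k=\frac{(\epsilon/S_*)^{2/3}}{4^{1/3}}\,B_*
\label{units}
\end{equation}
are comparable to $\gamma_*$ and $B_*$, with absolute constants.

\paragraph{The force of the wave.}
Set $b=0$ and $v=V+y$. Here $y$ is solenoidal, has period $2\pi$ in $X$ and period $\tau_0=2\pi\nu k^2/\omega$ in $\tau$, and $\|y\|_1+|d|\le1$. A Neumann series solves (\ref{sh}) and gives $\|h-h_0\|=O(1/N)$.

In $h_0$, a component $e^{i\ell\cdot x-i\omega t}$ of $s$ is multiplied by $\lambda_\ell/(\lambda_\ell-i\omega)$, where $\lambda_\ell=\Gamma+D|\ell|^2$. This factor is globally Lipschitz in $\ell$ and equals $(1+i)/2$ at $|\ell|=q$. The wavevectors in (\ref{wave}) are $\ell=\pm qe_j+kK$, and $\|G\|_1<\infty$. Therefore, in the norm $\|\cdot\|$,
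\[
h=\tfrac12(s+\tilde s)+O(1/N),\qquad\tilde s=P\sin\omega t-Q\cos\omega t .
\]
The term $s\nabla s$ is a gradient, and
\[
\tilde s\nabla s=P\nabla Q+\nabla\big[\tfrac12(P^2-Q^2)\sin\omega t\cos\omega t-PQ\cos^2\omega t\big].
\]
So the lag of the axial density behind the torsion produces a steady force. Explicitly,
\[
\frac2NP\nabla Q=G+d+W+O(1/N),
\]
\[
W=\sum_j(G_j+d_j)e_j\Big[\cos2NX_j+2\sum_{l\ne j}\cos NX_j\cos NX_l\Big].
\]
The modes of $W$ are those of $G+d$ shifted by finitely many vectors $Nn$, with $n\in\mathbb Z^3\setminus\{0\}$. Since $(1+|Nn+K|)^{-1}\le(1+|K|)/N$, we have $\|W\|_{-1}=O(1/N)$. Altogether,
\begin{equation}
\frac4N\PP(h\nabla s)=\PP G+d+\mathcal E(y,d),\qquad\|\mathcal E\|_{-1}=O(1/N).
\label{force}
\end{equation}
The Lipschitz constant of $\mathcal E$ in $(y,d)$ is also $O(1/N)$. Indeed, $s$, $h_0$ and $W$ are affine in $d$, and $y$ enters only through the Neumann series, always with a factor $\nu k$.

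\paragraph{The streaming state.}
By (\ref{force}) and the definition of $G$, equation (\ref{sv}) reads
\[
\partial_\tau y-\Delta y=-\PP\nabla\cdot(V\otimes y+y\otimes V+y\otimes y)+d+\mathcal E(y,d).
\]
Define a map $(y,d)\mapsto(y^+,d^+)$ as follows. The vector $d^+$ is minus the time average of $\av{\mathcal E}$. The mean $\av{y^+}$ is the periodic primitive of $d^++\av{\mathcal E}$ with zero time average. The nonzero modes of $y^+$ are obtained by applying the retarded inverse of $\partial_\tau-\Delta$ to the right side. These modes have $|K|\ge1$, so
\[
\|y^+\|_1+|d^+|\le4\|V\|\|y\|+2\|y\|^2+O(1/N)\le\tfrac12\|y\|_1+2\|y\|_1^2+O(1/N).
\]
The same estimate for differences shows that the map is a contraction on a ball of radius $O(1/N)$. Its fixed point gives an exact streaming state $v_*=V+y$, $h_*$, with
\begin{equation}
\|y\|_1+|d|=O(1/N),\qquad\|h_*\|=O(1).
\label{state}
\end{equation}
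It is smooth by parabolic regularity, and ${\rm Re}\le\frac18+O(1/N)\le R$.

\paragraph{A linear estimate.}
We now work with solenoidal pairs $z=(w,b)$ of period $2\pi M$, on $\tau\le0$. Let
\[
Lz=\big(\Delta w-\PP\nabla\cdot(V\otimes w+w\otimes V),\ L_Bb\big).
\]
This operator does not depend on $N$. It has the form $L_0+L_1$, where $L_0={\rm diag}(\Delta,\kappa\Delta)$ and $L_1$ is of first order. On each Sobolev space it therefore generates an analytic semigroup and has compact resolvent. Choose $\sigma\in(\Lambda_0/2,\Lambda_0)$ that is not the real part of an eigenvalue, and put
\[
\|z\|_{j,\sigma}=\sum_K(1+|K|)^j\sup_{\tau\le0}e^{-\sigma\tau}|\hat z(K,\tau)| .
\]
We claim that $\partial_\tau-L$ has a block diagonal right inverse $\mathcal K$ with
\begin{equation}
\|\mathcal KF\|_{1,\sigma}\le A_2\|F\|_{-1,\sigma},
\label{green}
\end{equation}
where $A_2$ depends only on $\kappa$.

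The retarded inverse $\mathcal G$ of $\partial_\tau-L_0$ multiplies each weighted supremum by at most $(\sigma+\kappa|K|^2)^{-1}$. It thus raises the index $j$ by two, while $L_1$ lowers it by one. Put $z_n=(\mathcal GL_1)^n\mathcal GF$ and $F'=L_1z_5$. Then $\|z_n\|_{n+1,\sigma}$ and $\|F'\|_{5,\sigma}$ are bounded by constant multiples of $\|F\|_{-1,\sigma}$.

Let $\Pi_+$ and $\Pi_-$ be the spectral projections of $L$ to the right and to the left of the line of real part $\sigma$. Define
\[
z'(\tau)=\int_{-\infty}^\tau e^{L(\tau-\tau')}\Pi_-F'(\tau')\,d\tau'-\int_\tau^0e^{L(\tau-\tau')}\Pi_+F'(\tau')\,d\tau' .
\]
Then $(\partial_\tau-L)z'=F'$. The exponential dichotomy of $L-\sigma$ \cite{Henry} gives $\|z'(\tau)\|_{H^5}\le{\rm const}\,e^{\sigma\tau}\|F'\|_{5,\sigma}$. Each Fourier coefficient of $z'$ obeys this bound with an extra factor $(1+|K|)^{-5}$. As $\sum_K(1+|K|)^{-4}$ converges, $\|z'\|_{1,\sigma}\le{\rm const}\,\|F'\|_{5,\sigma}$. The choice $\mathcal KF=z_0+\dots+z_5+z'$ proves the claim.

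\paragraph{Growth with back-reaction.}
Put $v=v_*+w$ and $h=h_*+g$. Equation (\ref{sh}) becomes
\[
g=-\nu k\,\RR\nabla_x\cdot(v_*g+wh_*+wg)+\RR\big[a_1b\cdot\nabla\times b-a_2(h_*-s+g)|b|^2\big].
\]
On $\tau\le0$ we have $\|fg\|_{0,\sigma}\le\|f\|\|g\|_{0,\sigma}$ and $\|f\|\le\|f\|_{0,\sigma}$. For $\|z\|_{1,\sigma}\le1$ the equation is affine in $g$, with linear part of norm $O(1/N)$. It thus determines a map $z\mapsto g$ that vanishes at $z=0$ and has Lipschitz constant $O(1/N)$ into the norm $\|\cdot\|_{0,\sigma}$.

Equations (\ref{sv}) and (\ref{sb}) take the form $(\partial_\tau-L)z=\mathcal N(z)$, with components
\begin{align*}
\mathcal N_w&=-\PP\nabla\cdot(y\otimes w+w\otimes y+w\otimes w-b\otimes b)+\frac4N\PP(g\nabla s),\\
\mathcal N_b&=\nabla\times\big[(y+w)\times b+a(h_*-s+g)b\big].
\end{align*}
We have $\mathcal N(0)=0$. By (\ref{state}), the bound $\|\nabla s\|\le A_1N$ and the size of $a$,
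\begin{equation}
\|\mathcal N(z)-\mathcal N(\tilde z)\|_{-1,\sigma}\le
\big[A_3(\|z\|_{1,\sigma}+\|\tilde z\|_{1,\sigma})+O(N^{-1/2})\big]\|z-\tilde z\|_{1,\sigma}
\label{lip}
\end{equation}
on the unit ball, where $A_3$ is an absolute constant.

Let $b_\Lambda$ be the eigenfunction in (ii), normalised so that its real part has unit rms value. Put $z_\Lambda=(0,\Re(e^{\Lambda\tau}b_\Lambda))$. The number $Z=\|z_\Lambda\|_{1,\sigma}\ge1$ is finite because $\Re\Lambda>\sigma$. Following the Lyapunov--Perron method, we solve
\[
z=\delta z_\Lambda+\mathcal K\mathcal N(z)
\]
in the ball of radius $2\delta Z\le1$. By (\ref{green}) and (\ref{lip}) we can fix $\delta>0$, depending only on $\kappa$, so that for all large $N$ the map $\mathcal{KN}$ has Lipschitz constant at most $1/(4Z)$ on this ball. The contraction principle gives a solution with $\|z-\delta z_\Lambda\|_{1,\sigma}\le\delta/2$. Hence
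\[
b_{\rm rms}(\tau)\le e^{\sigma\tau},\qquad b_{\rm rms}(0)\ge\delta/2 .
\]
Together with (\ref{units}) and $\sigma>\Lambda_0/2$, this proves (\ref{nonlin}).

\paragraph{The kinematic rate.}
Repeat the last contraction for the magnetic component alone, with $w=g=0$. It gives a solution of the linear induction equation in the streaming state, with the same two bounds. Let $\mathcal M$ be the evolution operator of that equation over one period, on solenoidal fields in $L^2$. Since $b(0)=\mathcal M^nb(-n\tau_0)$, the norm of $\mathcal M^n$ is at least $\frac\delta2e^{\sigma n\tau_0}$.

The operator $\mathcal M$ is compact by parabolic smoothing, so it has an eigenvalue of modulus at least $e^{\sigma\tau_0}$. Every seed that is not orthogonal to the corresponding adjoint eigenvector grows at a rate of at least $\sigma\nu k^2\ge c_1\gamma_*$. This proves the lower bound in (\ref{law}).

\section{Upper limit to the growth rate}

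Return to the physical variables and take any streaming state obeying (\ref{class}). Let $f>0$ be an upper bound for the norm of the force per unit mass, $\Phi=\chi\xi\nabla S/\rho$.

The mean flow $\av u$ contributes only a phase to the evolution of each Fourier mode. By periodicity in time, (\ref{u}) and (\ref{xi}) give
\begin{align}
\sup_t|\hat u(\ell)|&\le\frac{\sup_t|\widehat{u'\cdot\nabla u'}(\ell)|+\sup_t|\hat\Phi(\ell)|}{\nu|\ell|^2}\qquad(\ell\ne0),\label{mu}\\
\sup_t|\hat\xi(\ell)|&\le\sup_t|\hat S(\ell)|+\frac{|\ell|}{\Gamma+D|\ell|^2}\sup_t|\widehat{u'\xi}(\ell)| .\label{mx}
\end{align}

We first bound the velocity. The kinetic energy balance and Poincar\'e's inequality give $u'_{\rm rms}\le f/\nu k^2$ at all times. This bounds each of the at most $(4R+1)^3$ modes of $u'$ with $|\ell|\le2Rk$. For the other modes we use (\ref{mu}), with $u'\cdot\nabla u'=\nabla\cdot(u'\otimes u')$ and $\|u'\|\le R\nu k$. Summing,
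\[
\|u'\|\le(4R+1)^3\frac f{\nu k^2}+\frac12\|u'\|+\frac f{\nu k^2}.
\]
Absorb the middle term and multiply by $\|u'\|^2\le R^2\nu^2k^2$. The period drops out:
\begin{equation}
\|u'\|\le A(f\nu)^{1/3},\qquad A^3=2R^2\big[(4R+1)^3+1\big].
\label{vel}
\end{equation}

To bound the strain, split the modes at $\ell_1=2A(f/\nu^2)^{1/3}\ge2\|u'\|/\nu$. Using (\ref{mu}) above $\ell_1$ gives
\[
\|\nabla u\|\le\ell_1\|u'\|+\frac{\|u'\|\|\nabla u\|+f}{\nu\ell_1},
\]
and therefore
\begin{equation}
\|\nabla u\|\le(4A^2+A^{-1})(f^2/\nu)^{1/3}.
\label{strain}
\end{equation}

It remains to estimate $f$. Multiplying (\ref{xi}) by $\xi$ and averaging gives
\[
\frac d{dt}\av{\xi^2}+\Gamma\av{\xi^2}\le(\Gamma+Dq^2)S_*^2,
\]
so $\xi_{\rm rms}\le(1+Dq^2/\Gamma)^{1/2}S_*$. Use this for $|\ell|\le2R\nu k/D$, and use (\ref{mx}) for the other modes. The result is
\[
\|\xi\|\le2S_*\big[1+(4R\nu/D+1)^3(1+Dq^2/\Gamma)^{1/2}\big].
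\]
We may thus take $f=O(S_*^2)$ uniformly over the class (\ref{class}). For small $S_*$, (\ref{vel}) then gives $\|u'\|\le\sqrt{\Gamma D}$. Summing (\ref{mx}) over all modes now yields $\|\xi\|\le S_*+\frac12\|\xi\|$. Hence $\|\xi\|\le2S_*$ and $\|\mu\|\le3S_*$, and we may take $f=2\chi qS_*^2/\rho$.

Finally, (\ref{B}) implies
\[
\frac12\frac d{dt}\av{B^2}=\av{B\cdot(B\cdot\nabla)u}-\eta\av{J^2}+\eta C\av{\mu B\cdot J}
\le\Big(\|\nabla u\|+\frac{\eta C^2\|\mu\|^2}4\Big)\av{B^2}.
\]
With (\ref{strain}) this gives
\begin{equation}
\gamma_{\max}\le2^{2/3}(4A^2+A^{-1})\gamma_*+9\gamma_0 .
\end{equation}
Since $\gamma_0/\gamma_*\to0$ as $S_*\to0$, the theorem is proved.

\section{Galactic seeds from neutrino torsion at nucleosynthesis and before recombination}

The theorem places no lower limit on the torsion amplitude, but in cosmology the available time is finite. Suppose $|\partial_tS|\le\omega S_*$. Completing the square in (\ref{energy}) gives $d\mathcal F/dt\le\chi\omega^2S_*^2/4\Gamma$. Therefore
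\begin{equation}
B_{\rm rms}^2(t)\le2\mathcal F(0)+B_{\rm tor}^2,\qquad
B_{\rm tor}=\omega S_*\Big(\frac{\chi t}{2\Gamma}\Big)^{1/2}.
\label{cap}
\end{equation}
This holds for every smooth solution in a periodic box, at any Reynolds number and for any torsion pattern.

The numbers that follow are order-of-magnitude estimates. We freeze the coefficients for one Hubble time $t=1/H$, and generously allow frequencies up to $\omega=T$. In Einstein--Cartan theory the neutrinos produce $|S|=3\pi G_N|n_{5\nu}|$ \cite{HD}. Whatever their oscillations, their axial density cannot exceed their total number density, about $0.55\,T^3$. Hence $S_*\lesssim5.2\,G_NT^3$.

At $T=1$ MeV we have $S_*\lesssim3.5\times10^{-44}$ MeV and $H\approx4.5\times10^{-22}$ MeV. We take the conservative flipping rate $\Gamma\sim\alpha^2m_e^2/9T\sim10^{-6}$ MeV. Then
\begin{equation}
B_{\rm tor}\lesssim7\times10^{-31}\ {\rm MeV}^2\approx3\times10^{-17}\ {\rm G}.
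\end{equation}
Expansion dilutes this to about $10^{-36}\,$G today, even without dissipation. That is below the smallest seed, $10^{-35}\,$G, admitted in \cite{GdA}.

At $T=1$ eV the electrons are nonrelativistic. The use of (\ref{cap}) is then an extrapolation, with $n_5$ read as a helicity density. We take $\chi\le T^2/3$, $H\gtrsim2.5\times10^{-28}$ eV, and a Coulomb relaxation rate $\Gamma\gtrsim10^{-16}$ eV. With $S_*\lesssim3.5\times10^{-56}$ eV we find $B_{\rm tor}\lesssim10^{-32}\,$G at that epoch. This is six orders of magnitude below the pre-recombination seed of $10^{-26}\,$G proposed in \cite{GdA}.

\section{Conclusions}

Chirality flipping does not rule out dynamos driven by weak axial torsion. A torsion wave with zero time average can sustain exponential growth at a rate of order $S_*^{4/3}$, and can raise an arbitrarily weak seed to order $S_*^{2/3}$. The corresponding powers for the chiral instability are $2$ and $1$. The rate is optimal among periodic states of bounded Reynolds number. The argument applies to any prescribed axial potential with the same coupling, including the one that neutrinos produce through the weak interaction.

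At the minimal Einstein--Cartan coupling, our estimates leave neutrino torsion too weak to supply a galactic seed at either epoch considered. A cosmological application needs a stronger axial field.

We have prescribed the wave (\ref{wave}) and have not derived it from neutrino kinetics. The constant $c_1$ and the range of $S_*$ are not numerically explicit. We have not shown that the streaming state attracts general initial flows, nor followed the field beyond the level (\ref{nonlin}). Whether flows of unbounded Reynolds number can lower the exponent $4/3$ remains open.

\end{document}
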